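# Intersection Type Unification with Joins and in Rank 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algebraic intersection type unification asks for a substitution that makes given types equal modulo subtyping. Dudenhefner, Martens and Rehof proved the problem EXPTIME-hard. They asked whether the lattice structure of types permits a treatment like that of tallying, the decidable constraint problem for set-theoretic types. They also conjectured a NEXPTIME upper bound in rank 1.

Our main result is that unification is undecidable once types can be joined. This holds for the least upper bound that intersection types already possess, even if it occurs only once. It also holds for union types, in the usual axiomatic theory and in semantic subtyping alike. In particular, tallying becomes undecidable if recursive solutions are forbidden. Finally, we prove the rank 1 conjecture and a matching lower bound.

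## 1. Introduction

Instantiating polymorphic types in the presence of subtyping leads to the following problem: given $\sigma$ and $\tau$, is there a substitution $S$ with $S(\sigma)\le S(\tau)$? For the intersection types of [BCD83] this is equivalent to unification modulo type equality. The problem was isolated in [DMR17], where it is shown EXPTIME-hard and proposed as the first of a family of problems, one for each subtyping theory. We prove three theorems about this family.

1. Unification of intersection types is undecidable if the input may contain one occurrence of the least upper bound $\vee$. Without any new operator, existential entailment and the $\exists^*\forall$ theory of intersection type subtyping are undecidable (Theorem 1).
2. Unification of finite intersection and union types is undecidable. A single reduction covers every subtyping relation that satisfies two distributivity laws and is sound for a standard set interpretation (Theorem 2).
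3. Rank 1 unification is NEXPTIME-complete (Theorem 3). The upper bound was conjectured in [DMR17, Sec. 7].

The problem with neither joins nor a rank restriction is not decided here.

### 1.1 Motivation

Languages such as TypeScript and Scala combine polymorphism with intersections and unions (see [JCO25]). A complete method for solving constraints between such types is the tallying algorithm [CNXA15], which answers cyclic constraints with recursive types. It is natural to look for a refined occurs-check that detects when a finite answer exists. Theorem 2 shows that there is none.

The possibility that a problem of this kind is undecidable for finite types and decidable for recursive ones is raised in [DMR17, Sec. 1.1]. It turns out to be realized by tallying itself.

A second motivation comes from [DMR17, Sec. 5.5], where the equational theory is presented using $\vee$ in the hope of exploiting lattice properties as tallying does. By Theorem 1, no such method can handle all constraints in the lattice signature.

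### 1.2 Algebraic properties

The two joins behave differently. The operation $\vee$ creates no new types, and $\rho\to(\sigma\vee\tau)=(\rho\to\sigma)\vee(\rho\to\tau)$. Its power comes from contravariance: an argument $\omega$ acts as a wildcard, linking two types that differ at an arbitrarily deep position.

A union $\sigma\cup\tau$ is in general a new type, and the corresponding equation fails. Here we use no contravariance. The reduction exploits the fact that a finite type inspects a value only to a bounded depth.

## 2. Related work

### 2.1 Related work in unification theory

Reading types as finite languages goes back to Baader and Narendran [BN01] and underlies the lower bound of [DMR17]. We use this reading in Sections 4 and 6.

An arrow with a fixed argument behaves like a modal operator. Unification is undecidable for the modal logic K with a universal modality [WZ08], and Pawlowski [Paw26] has recently shown this for K itself. His theorem is the closest result to Theorem 2. The constraints of Section 5 are modal in form, and no priority is claimed for their consequences for K or for any overlap in method. Theorem 2 needs more than undecidability for K: both the constraints and their solutions must avoid negation, and for products the branching is bounded.

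The use of finite depth against a cyclic constraint appears in [Jer15]. Reductions from contractibility of loops are known from distributed computing [GK99, HR97]. Reading the boundary of a downward closed set of vectors as a triangle follows an idea of Scarf [Sca67].

### 2.2 Related work in type theory

Least upper bounds of intersection types are described in [KT95]. The axiomatic theory of unions comes from [BDL95], and semantic subtyping from [FCB08]. Existential entailment arises in the comparison of constrained type schemes [TS96]. For non-structural subtyping without intersections, the first-order theory is undecidable [SANPT02].

For rank 1, [DMR17] sketches a translation into set constraints with projections. The NEXPTIME procedure of [CP94] does not apply to it, because the solutions must be finite. We give a direct argument.

**Organization of the paper.** Section 3 recalls intersection types. Section 4 treats least upper bounds, Section 5 unions, and Section 6 rank 1. These three sections can be read independently.

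## 3. Intersection types

**Definition 1 (Types and subtyping).** The set $\mathbb T$ is given by
$$\sigma,\tau ::= c\mid\alpha\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau .$$
Constants $c$ and variables $\alpha$ are called *atoms*. Subtyping $\le$ is the least preorder in which $\cap$ is a greatest lower bound, $\omega$ is greatest, $\to$ is antitone on the left and monotone on the right, and
$$\omega\le\omega\to\omega,\qquad(\sigma\to\tau)\cap(\sigma\to\tau')\le\sigma\to\tau\cap\tau'.$$

We write $=$ for mutual subtyping and $\equiv$ for syntactic identity. The empty intersection is $\omega$. For a word $w=\sigma_1\dots\sigma_n$ of types, $w\to\tau$ abbreviates $\sigma_1\to\dots\to\sigma_n\to\tau$.

**Definition 2 (Paths).** A *path* of length $n$ is a type $\sigma_1\dots\sigma_n\to x$ with $x$ an atom. The paths of a type are given by
$$P(\omega)=\emptyset,\quad P(x)=\{x\},\quad P(\sigma\cap\tau)=P(\sigma)\cup P(\tau),\quad P(\sigma\to\tau)=\{\sigma\to\pi\mid\pi\in P(\tau)\}.$$

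The following consequences of beta-soundness are standard (see [DMR17, Sec. 3]).

**Lemma 1.**

1. $\sigma=\bigcap P(\sigma)$.
2. For a path $\pi$, we have $\sigma\le\pi$ iff $\pi'\le\pi$ for some $\pi'\in P(\sigma)$.
3. For atoms $x,y$, we have $\sigma_1\dots\sigma_m\to x\le\tau_1\dots\tau_n\to y$ iff $m=n$, $x\equiv y$, and $\tau_i\le\sigma_i$ for all $i$.

**Corollary 1.** Let $\pi$ be a path.

1. $\sigma\cap\tau\le\pi$ iff $\sigma\le\pi$ or $\tau\le\pi$.
2. $\sigma\to\tau\le\pi$ iff $\pi\equiv\sigma'\to\pi'$ with $\sigma'\le\sigma$ and $\tau\le\pi'$.
3. The paths above a given type have bounded length.

**Problem 1 (Satisfiability).** Given finitely many constraints $\sigma\mathrel{\dot\le}\tau$, is there a substitution $S$ with $S(\sigma)\le S(\tau)$ for each of them?

*Unification* is the same problem for equations. The two are equivalent in every theory considered below, since $\sigma\le\tau$ iff $\sigma\cap\tau=\sigma$.

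## 4. Unification with least upper bounds

### 4.1 The problems

For paths with the same length and the same final atom, put
$$(\sigma_1\dots\sigma_n\to x)\vee(\tau_1\dots\tau_n\to x)\equiv(\sigma_1\cap\tau_1)\dots(\sigma_n\cap\tau_n)\to x .$$
For other pairs of paths put $\pi\vee\pi'\equiv\omega$. In general, let
$$\sigma\vee\tau\equiv\bigcap\{\pi\vee\pi'\mid\pi\in P(\sigma),\ \pi'\in P(\tau)\}.$$
By Lemma 1, a path is above $\sigma\vee\tau$ iff it is above both $\sigma$ and $\tau$. Hence $\vee$ is the least upper bound in $\mathbb T$.

**Problem 2 ($\vee$-Satisfiability).** This is Problem 1 for constraints that may contain $\vee$, which is evaluated after substitution.

**Problem 3 (Existential entailment).** Given $\vee$-free constraint sets $C$ and $C'$, does every solution of $C$, defined on the variables of $C$, extend to a solution of $C'$?

### 4.2 Staircase tilings

**Definition 3 (Staircase tiling).** A *tiling system* $T=(D,H,V,B,F,s)$ consists of a finite set $D$, relations $H,V\subseteq D^2$, sets $B,F\subseteq D$, and a tile $s\in D$. A *tiling* is a map $\lambda:\{(n,j)\mid 0\le j\le n\le N\}\to D$, for some $N\ge1$, such that

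- $\lambda(0,0)=s$, $\ \lambda(n,n)\in B$ for $n\ge1$, and $\lambda(N,j)\in F$ for all $j$;
- $(\lambda(n,j),\lambda(n,j+1))\in H$ for $j<n$;
- $(\lambda(n,j),\lambda(n+1,j))\in V$ for $j\le n<N$.

**Lemma 2.** Existence of a tiling is undecidable.

*Proof.* Consider a deterministic Turing machine on a one-way tape, initially filled with the blank $\square$. We may assume that the head stays in place during the first step and that halting configurations repeat.

Let $z(n,j)\in\Gamma$ be the content of cell $j$ at time $n$, including the state if the head is there. Let $z(n,-1)$ be a special marker $\triangleright\in\Gamma$. For a suitable $f:\Gamma^3\to\Gamma$ and all $j\ge0$,
$$z(n+1,j)=f(z(n,j-1),z(n,j),z(n,j+1)).$$
Moreover, $z(n,j)=\square$ for $j\ge n\ge1$.

Take $D=\Gamma^3$, $s=(\triangleright,z(0,0),\square)$ and $B=\Gamma\times\{\square\}\times\{\square\}$. Let $H$ contain all pairs $((x,y,z),(y,z,u))$. Let $V$ contain $((x,y,z),(x',y',z'))$ iff $y'=f(x,y,z)$ and $x=\triangleright$ implies $x'=\triangleright$. Let $F$ contain the triples whose middle entry carries no non-halting state.

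The triples $\lambda(n,j)=(z(n,j-1),z(n,j),z(n,j+1))$ satisfy the conditions on $s,B,H,V$. By induction on $n$, no other assignment does. The condition on $F$ then says that the machine has halted by time $N$. ∎

### 4.3 Undecidability

Fix one constant $\bullet$ and the incomparable types $a\equiv\bullet$ and $b\equiv\bullet\to\bullet$. Write $[w]$ for $w\to\bullet$, and let
$$L(\tau)=\{w\in\{a,b\}^*\mid\tau\le[w]\}.$$
This language is finite. A *pattern* is a word over $\{a,b,\omega\}$. For a pattern $u$, the language $L([u])$ consists of the *instances* of $u$, obtained by replacing each $\omega$ by $a$ or $b$.

We first allow auxiliary *separation constraints* $\sigma\mathrel\#\tau$, which $S$ satisfies if $L(S(\sigma))\cap L(S(\tau))=\emptyset$. They are eliminated in the proof of Theorem 1.

Given $T$, take variables $\gamma,\zeta,\delta^p,\xi^p_d,\eta^p_{d,d'}$ for $p\in\{0,1\}$, $d\in D$ and $(d,d')\in H$. Abbreviate
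$$\xi^p\equiv\bigcap_{d\in D}\xi^p_d,\qquad\eta^p\equiv\bigcap_{(d,d')\in H}\eta^p_{d,d'},\qquad Z\equiv\omega\to\zeta .$$
The set $\mathscr C_T$ consists of the following constraints, for both values of $p$:
$$
\begin{array}{lll}
\text{(i)}&\gamma\mathrel{\dot\le}\bullet,\qquad\gamma\cap\zeta\mathrel{\dot\le}\omega\to\gamma&\text{(Rows)}\\
\text{(ii)}&\delta^0\mathrel{\dot\le}\bullet,\qquad Z\cap\delta^{1-p}\mathrel{\dot\le}b\to\delta^p&\text{(Diagonal)}\\
\text{(iii)}&\xi^p\mathrel{\dot\le}\delta^p,\qquad Z\cap\xi^p\mathrel{\dot\le}a\to\xi^p&\text{(Cells)}\\
\text{(iv)}&Z\cap\eta^p\mathrel{\dot\le}(\omega\to\delta^p)\cap(a\to\eta^p)&\text{(Edges)}
\end{array}
$$
The set $\mathscr S_T$ consists of the separations
$$
\begin{array}{lll}
\gamma\mathrel\#\zeta&&\text{(No early stop)}\\
\bullet\mathrel\#\xi^0_d&\text{for }d\ne s&\text{(First tile)}\\
(b\to\delta^{1-p})\mathrel\#\xi^p_d&\text{for }d\notin B&\text{(Diagonal tiles)}\\
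\zeta\mathrel\#\xi^p_d&\text{for }d\notin F&\text{(Last row)}\\
(a\to\xi^p_d)\mathrel\#\xi^p_{d'}&\text{for }(d,d')\notin V&\text{(Vertical neighbours)}\\
\eta^p_{d,d'}\mathrel\#\xi^p_e&\text{for }e\ne d&\text{(Left end of an edge)}\\
\eta^p_{d,d'}\mathrel\#\xi^{1-p}_e&\text{for }e\ne d'&\text{(Right end of an edge)}
\end{array}
$$

Intuitively, cell $(n,j)$ is the word $w_{n,j}=a^{n-j}b^j$, and $p$ is the parity of $j$. Prefixing $a$ leads to the cell above. For $j<n$, the pattern $u_{n,j}=a^{n-j-1}\omega\,b^j$ has exactly the two instances $w_{n,j}$ and $w_{n,j+1}$, so it connects horizontal neighbours.

**Lemma 3.** If $T$ has a tiling, then $\mathscr C_T\cup\mathscr S_T$ has a solution that maps each variable to an intersection of types $[u]$ with $u$ a pattern.

*Proof.* Let $S(\gamma)=\bigcap_{n<N}[\omega^n]$ and $S(\zeta)=[\omega^N]$. With indices ranging over $j\le n\le N$ and $j$ of parity $p$, let
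$$S(\delta^p)=\bigcap_j[b^j],\qquad S(\xi^p_d)=\bigcap_{\lambda(n,j)=d}[w_{n,j}],\qquad S(\eta^p_{d,d'})=\bigcap_{\substack{j<n,\ \lambda(n,j)=d\\ \lambda(n,j+1)=d'}}[u_{n,j}].$$
Under $S$, each path of a right-hand side in $\mathscr C_T$ is $[u]$ for a pattern $u$ with $|u|\le N+1$. If $|u|\le N$, it is also a path of the left-hand side. Otherwise the left-hand side has the component $S(Z)=[\omega^{N+1}]\le[u]$.

The separation $\gamma\mathrel\#\zeta$ holds because the word lengths differ. The word $w_{n,j}$ belongs to $L(S(\xi^p_d))$ iff $j$ has parity $p$ and $\lambda(n,j)=d$. So each remaining separation follows from the corresponding tiling condition or from the definition of $S(\eta^p_{d,d'})$. ∎

**Lemma 4.** If $\mathscr C_T\cup\mathscr S_T$ has a solution $S$, then $T$ has a tiling.

*Proof.* By Corollary 1(3) there is a least $N$ with $S(\gamma)\not\le[\omega^N]$. By (i), we have $N\ge1$ and $S(\zeta)\le[\omega^N]$.

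All words shorter than $N$ belong to $L(S(\gamma))$, so none belongs to $L(S(\zeta))$. Since every pattern has an instance, $S(Z)\not\le[u]$ for all patterns with $|u|\le N$. Thus, when Corollary 1(1) is applied to (ii)–(iv) and such a pattern, the component $Z$ cannot be chosen. Induction, first on $j$ and then on $n$, gives
$$S(\delta^p)\le[b^j],\qquad S(\xi^p)\le[w_{n,j}],\qquad S(\eta^p)\le[u_{n,j}]\quad(\text{if }j<n),$$
for all $j\le n\le N$, where $p$ is the parity of $j$.

Choose $\lambda(n,j)$ to be any $d$ with $S(\xi^p_d)\le[w_{n,j}]$. The separations give the conditions on $s,B,F,V$ directly.

For $j<n$, choose $(d,d')\in H$ with $S(\eta^p_{d,d'})\le[u_{n,j}]$. Both $w_{n,j}$ and $w_{n,j+1}$ belong to $L(S(\eta^p_{d,d'}))$. The last two separations force $\lambda(n,j)=d$ and $\lambda(n,j+1)=d'$. ∎

**Theorem 1.** The following problems are undecidable, even with a single constant:

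1. $\vee$-satisfiability with one occurrence of $\vee$;
2. truth in $(\mathbb T;\le,\cap,\to,\omega,\bullet)$ of sentences $\exists\alpha_1\dots\exists\alpha_n\forall\beta.\,\Phi$ with $\Phi$ quantifier-free;
3. existential entailment.

*Proof.* List $\mathscr S_T$ as $\sigma_k\mathrel\#\tau_k$. Choose distinct words $t_k\in\{a,b\}^*$ of equal length, and put
$$\sigma_T\equiv\bigcap_k(t_k\to\sigma_k),\qquad\tau_T\equiv\bigcap_k(t_k\to\tau_k).$$
By Corollary 1, $L(S(\sigma_T))=\bigcup_kt_kL(S(\sigma_k))$, and likewise for $\tau_T$. Hence $\mathscr S_T$ is equivalent to the single separation $\sigma_T\mathrel\#\tau_T$.

(1) With fresh variables $\mu,\nu$, add to $\mathscr C_T$ the constraints
$$((a\cap b)\to\nu)\cap(\omega\to\mu)\mathrel{\dot\le}\mu,\qquad\mu\mathrel{\dot\le}\sigma_T\vee\tau_T .$$
Let $S$ be a solution, and suppose that $w$ is a shortest word in $L(S(\mu))$. Neither $a$ nor $b$ is below $a\cap b$, so the first constraint gives $\omega\to S(\mu)\le[w]$. This yields a shorter word in $L(S(\mu))$. Hence $L(S(\mu))=\emptyset$, and the second constraint implies $\sigma_T\mathrel\#\tau_T$. By Lemma 4, $T$ has a tiling.

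Conversely, given a tiling, take $S$ from Lemma 3. The paths of $S(\sigma_T)$ and $S(\tau_T)$ are given by patterns, say of length at most $K$. If two patterns of equal length have no common instance, then at some position one has $a$ and the other has $b$. Their join is therefore above some $[\omega^i(a\cap b)\omega^j]$ with $i+j<K$. Both new constraints are then satisfied by
$$S(\mu)=\bigcap_{i+j<K}[\omega^i(a\cap b)\omega^j],\qquad S(\nu)=\bigcap_{j<K}[\omega^j].$$

(2) In the system just constructed, replace the constraint containing $\vee$ by the equivalent formula $\forall\beta.\,(\sigma_T\le\beta\wedge\tau_T\le\beta\Rightarrow\mu\le\beta)$.

(3) With fresh variables $\rho,\rho_a,\rho_b$, let $C'$ consist of
$$\rho\mathrel{\dot\le}\bullet\cap(a\to\rho_a)\cap(b\to\rho_b),\qquad\sigma_T\cap\rho_a\cap\rho_b\mathrel{\dot\le}\rho,\qquad\tau_T\cap\rho_a\cap\rho_b\mathrel{\dot\le}\rho .$$
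We claim that a solution $S$ of $\mathscr C_T$ extends to $C'$ iff $L(S(\sigma_T))$ and $L(S(\tau_T))$ share a word.

If $S$ extends, then $L(S(\rho))$ is finite and nonempty. By the first constraint, a longest word in it belongs to neither $L(S(\rho_a))$ nor $L(S(\rho_b))$. By the other two constraints it is a shared word.

If $w$ is a shared word, let $S(\rho)$ be the intersection of all $[v]$ with $v$ a suffix of $w$. For $x\in\{a,b\}$, let $S(\rho_x)$ be the intersection of all $[v]$ with $xv$ a suffix of $w$. This satisfies $C'$.

So the entailment fails iff $\mathscr C_T\cup\mathscr S_T$ is solvable, that is, iff $T$ has a tiling. ∎

## 5. Unification with union types

### 5.1 The unification problem

Types in this section are finite terms. They may contain $\cup$ and, depending on the theory, products $\times$, negation $\neg$ and an empty type $\bot$. We assume four distinct constants $c_0,\dots,c_3$.

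**Definition 4 (Interpretations).** *Values* are generated inductively. They are constants, pairs of values, and *graphs*. A graph is a finite set of pairs $(d,o)$, where $d$ is a value and $o$ is a value or the error $\Omega$.

Put $\llbracket c\rrbracket=\{c\}$ and $\llbracket\alpha\rrbracket=\llbracket\bot\rrbracket=\emptyset$. Interpret $\omega$ as the set of all values, and $\cap,\cup,\neg,\times$ as the corresponding set operations. Let $\llbracket\sigma\to\tau\rrbracket$ be the set of graphs $g$ such that $(d,o)\in g$ and $d\in\llbracket\sigma\rrbracket$ imply $o\in\llbracket\tau\rrbracket$.

This is the *strict* interpretation. The *lax* interpretation omits $\Omega$ and adds all values that are not graphs to every arrow type.

**Definition 5 (Union theory).** A *union theory* is a preorder $\le$ on the types over a signature containing $\cap$ and $\cup$, such that:

- $\cap$ and $\cup$ are the meet and join of a distributive lattice;
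- for one fixed interpretation, strict or lax, $\sigma\le\tau$ implies $\llbracket\sigma\rrbracket\subseteq\llbracket\tau\rrbracket$;
- at least one of the following holds.
  - **(Arrows)** The signature contains $\to$, which is monotone on the right and satisfies $(\sigma\to\tau)\cap(\sigma\to\tau')\le\sigma\to\tau\cap\tau'$.
  - **(Products)** The signature contains $\omega$ and $\times$, and $\times$ is monotone and distributes over $\cup$ in each argument.

**Example 1.** The usual axiomatic theory [BDL95] extends Definition 1 by the distributive lattice laws and by $(\sigma\to\rho)\cap(\tau\to\rho)\le(\sigma\cup\tau)\to\rho$. All its axioms hold in the lax interpretation. So it is a union theory, as is its $\omega$-free version.

**Example 2.** On ground types, semantic subtyping [FCB08] is inclusion in the strict interpretation. Its polymorphic extension, used in [CNXA15], is preserved by substitution, in particular of $\bot$ for all variables. Its restriction to finite types is therefore a union theory.

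We study Problem 1 in an arbitrary union theory. To treat both cases together we use the following notation, where $i\in\{1,2,3\}$. Note that the order is reversed for arrows.

| | $\sigma\sqsubseteq\tau$ | $\sqcup$ | $\sqcap$ | $\Diamond\tau$ | $e_i$ |
|---|---|---|---|---|---|
| Arrows | $\tau\le\sigma$ | $\cap$ | $\cup$ | $c_0\to\tau$ | $c_i\to c_0$ |
| Products | $\sigma\le\tau$ | $\cup$ | $\cap$ | $\omega\times((\tau\times\omega)\cup(\omega\times\tau))$ | $c_i\times\omega$ |

In both cases $\sqcup$ and $\sqcap$ are the join and meet of a distributive lattice under $\sqsubseteq$. The operator $\Diamond$ is monotone and preserves binary $\sqcup$.

We test types on finite binary trees $t::=\circ\mid\langle\ell,t_1,t_2\rangle$ with labels $\ell\in\{0,1,2,3\}$. A tree $t$ is coded by a value $\hat t$.

- For arrows, $\hat\circ$ is the empty graph. The code of $\langle\ell,t_1,t_2\rangle$ is the graph $\{(c_0,\hat t_1),(c_0,\hat t_2)\}$, with $(c_\ell,c_\ell)$ added if $\ell\ne0$. We write $t\Vdash\tau$ iff $\hat t\notin\llbracket\tau\rrbracket$.
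- For products, $\hat\circ=c_0$. The code of $\langle\ell,t_1,t_2\rangle$ is $(c_\ell,(\hat t_1,\hat t_2))$. We write $t\Vdash\tau$ iff $\hat t\in\llbracket\tau\rrbracket$.

Let $t|k$ result from $t$ by replacing every subtree at depth $k$ by $\circ$.

**Lemma 5.**

1. If $t\Vdash\sigma$ and $\sigma\sqsubseteq\tau$, then $t\Vdash\tau$. The relation $\Vdash$ reads $\sqcap$ as conjunction and $\sqcup$ as disjunction.
2. $t\Vdash e_i$ iff the root of $t$ has label $i$, and $t\Vdash\Diamond\tau$ iff $t'\Vdash\tau$ for a child $t'$ of $t$.
3. For each $\tau$ there is a $k$ such that the truth of $t\Vdash\tau$ depends only on $t|k$.

*Proof.* Items 1 and 2 follow from the definitions. Item 3 is by induction on $\tau$. Atoms, $\omega$, $\bot$ and the Boolean connectives are immediate.

With the arrow coding, $\hat t$ belongs to no product type. Its membership in $\llbracket\sigma\to\rho\rrbracket$ depends only on the root of $t$ and on whether $\hat t_1$ and $\hat t_2$ belong to $\llbracket\rho\rrbracket$.

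With the product coding, membership in an arrow type is independent of $t$. Membership in $\llbracket\sigma\times\rho\rrbracket$ depends only on the root and on whether $(\hat t_1,\hat t_2)\in\llbracket\rho\rrbracket$. The latter is a Boolean combination of statements $\hat t_j\in\llbracket\rho'\rrbracket$ with $\rho'$ a subterm of $\rho$. ∎

### 5.2 Triangle fillings

Let $\Delta_M=\{n\in\mathbb N^3\mid n_1+n_2+n_3=M\}$. Order and minimum of vectors are coordinatewise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1=(1,1,1)$.

**Definition 6 (Filling).** A *filling system* $G=(Q,\sim,Q_1,Q_2,Q_3)$ consists of a finite set $Q$, a reflexive symmetric relation $\sim$ on $Q$, and three subsets of $Q$. An *$r$-filling of size $M$* is a map $f:\Delta_M\to Q$ such that

- $\|n-n'\|\le r$ implies $f(n)\sim f(n')$;
- $n_i<r$ implies $f(n)\in Q_i$.

By the Novikov–Boone theorem [Rot95, Ch. 12], it is undecidable whether a word represents the identity in a finitely presented group.

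**Lemma 6.** From a finite group presentation and a word $w$ one can compute a filling system $G$ with the following properties. If $w=1$ in the group, then $G$ has $5$-fillings of all sufficiently large sizes. If $G$ has a $1$-filling, then $w=1$.

*Proof.* Add a new generator $t$ and the relation $t=w$. In the two-dimensional complex of this presentation, $t$ is an embedded circle. It is null-homotopic iff $w=1$.

Triangulate the complex so that the circle is a subcomplex, and divide the circle into three arcs at three vertices. Let $K$ be the barycentric subdivision. In $K$, pairwise adjacent vertices span a simplex, and a simplex whose vertices all lie on one arc is contained in that arc. Let $Q$ be the vertex set of $K$, let $\sim$ mean equal or adjacent, and let $Q_i$ be the vertex set of arc $i$.

Suppose $f$ is a $1$-filling. Its size $M$ is positive, because $Q_1\cap Q_2\cap Q_3=\emptyset$. The set $\Delta_M$ is the vertex set of the regular triangulation of a triangle, whose adjacent vertices have distance $1$. So $f$ extends to a simplicial map into $K$ that sends side $i$ into arc $i$. Each corner goes to the common endpoint of two arcs. Up to homotopy, the boundary therefore runs once around the circle, and $w=1$.

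Suppose $w=1$. Then there is a continuous map $g$ from the triangle $\{x\in\mathbb R_{\ge0}^3\mid\sum_ix_i=1\}$ to $K$ that sends the side $x_i=0$ into arc $i$. Precompose $g$ with the map that replaces each $x_i$ by $\max(x_i-\frac14,0)$ and rescales the sum to $1$. This map is defined and continuous, since some $x_i$ is at least $\frac13$. Now $g(x)$ lies on arc $i$ whenever $x_i\le\frac14$.

Let $f(n)$ be a vertex with the largest barycentric coordinate in $g(n/M)$. That coordinate is at least $\frac13$. For large $M$, uniform continuity makes it positive in $g(n'/M)$ whenever $\|n-n'\|\le5$. Then $f(n)$ and $f(n')$ belong to one simplex, so $f(n)\sim f(n')$. The second filling condition holds for $M\ge16$. ∎

### 5.3 Undecidability

Given $G$, take variables $\alpha_1,\alpha_2,\alpha_3$ and $\xi_q$ for $q\in Q$. Abbreviate $\xi\equiv\bigsqcup_{q\in Q}\xi_q$. The set $\mathscr C_G$ consists of the following constraints, for $i\in\{1,2,3\}$:
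$$
\begin{array}{llll}
\text{(i)}&\Diamond^2e_1\sqcap\Diamond^2e_2\sqcap\Diamond^2e_3\mathrel{\dot\sqsubseteq}\xi&&\text{(Seed)}\\
\text{(ii)}&\xi\mathrel{\dot\sqsubseteq}\alpha_i,\qquad\alpha_i\mathrel{\dot\sqsubseteq}e_i\sqcup\Diamond\alpha_i&&\text{(Bounded distances)}\\
\text{(iii)}&\Diamond^2\xi_q\sqcap\Diamond^2\xi_{q'}\mathrel{\dot\sqsubseteq}\xi&\text{for }q\not\sim q'&\text{(Adjacency)}\\
\text{(iv)}&e_i\sqcap\Diamond\xi_q\mathrel{\dot\sqsubseteq}\xi&\text{for }q\notin Q_i&\text{(Sides)}
\end{array}
$$

Intuitively, a tree stands for the vector of distances from its root to the labels $1,2,3$. For a finite solution, the vectors of the trees in $\xi$ form a bounded set. The variables $\xi_q$ colour its upper boundary, which has the shape of a triangle. By (iii) and (iv), any defect of the colouring produces a tree beyond that boundary.

**Lemma 7.** If $G$ has a $5$-filling $f$ of size $M\ge6$, then $\mathscr C_G$ is satisfiable.

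*Proof.* For $m\in\mathbb N$ and $n\in\mathbb N^3$ put
$$A_i^m\equiv e_i\sqcup\Diamond e_i\sqcup\dots\sqcup\Diamond^me_i,\qquad A(n)\equiv A_1^{n_1}\sqcap A_2^{n_2}\sqcap A_3^{n_3}.$$
The type $A(n)$ is monotone in $n$. Since the $A_i^m$ increase with $m$ and $\Diamond A_i^m\sqsubseteq A_i^{m+1}$, we have
$$A(n)\sqcap A(n')\sqsubseteq A(\min(n,n')),\qquad\Diamond A(n)\sqsubseteq A(n+\mathbf 1).$$
Define
$$S(\alpha_i)=A_i^M,\qquad S(\xi_q)=A(0)\sqcup\bigsqcup_{f(n)=q}A(n).$$
The component $A(0)$ only serves to avoid empty joins. Every vector in $\mathbb N^3$ with sum at most $M$ lies below a point of $\Delta_M$, so
$$A(m)\sqsubseteq S(\xi)\quad\text{whenever }m_1+m_2+m_3\le M.\tag{$\star$}$$
We check the four constraints.

- The left-hand side of (i) is below $A(2,2,2)$, and $(\star)$ applies.
- For (ii), each component of $S(\xi)$ is below $A_i^M$. Monotonicity of $\Diamond$ gives $A_i^M\sqsubseteq e_i\sqcup\Diamond A_i^M$.
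- By distributivity, the left-hand side of (iii) is a join of types
$$\Diamond^2A(n)\sqcap\Diamond^2A(n')\sqsubseteq A(\min(n,n')+2\cdot\mathbf 1).$$
If $n$ or $n'$ is $0$, the last vector has sum $6$. Otherwise $f(n)\not\sim f(n')$, so $\|n-n'\|\ge6$, and $\min(n,n')$ has sum at most $M-6$. In both cases $(\star)$ applies.
- The left-hand side of (iv) is a join of types $e_i\sqcap\Diamond A(n)\sqsubseteq A(m)$, where $m_i=0$ and $m_j=n_j+1$ for $j\ne i$. If $n=0$, then $m$ has sum $2$. Otherwise $f(n)\notin Q_i$, so $n_i\ge5$, and $m$ has sum at most $M-3$. Again $(\star)$ applies. ∎

**Lemma 8.** If $\mathscr C_G$ has a solution $S$, then $G$ has a $1$-filling.

*Proof.* Let $W=\{t\mid t\Vdash S(\xi)\}$. By (i), $W$ contains every tree that has all of the labels $1,2,3$ at depth $2$. So $W$ is nonempty.

Let $v_i(t)$ be the least depth of a node labelled $i$ in $t$, and let $v(t)=(v_1(t),v_2(t),v_3(t))$. By (ii) and induction on $t$, every tree with $t\Vdash S(\alpha_i)$ has a node labelled $i$. Choose $k$ as in Lemma 5(3) for all three types $S(\alpha_i)$. If $t\in W$, then $t\Vdash S(\alpha_i)$, and hence $t|k\Vdash S(\alpha_i)$. Therefore $v_i(t)<k$ for all $t\in W$.

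Put $M=3k$. For $n\in\Delta_M$, let $h(n)$ be the least integer such that
$$v(t)\ge n-h(n)\mathbf 1\quad\text{for some }t\in W.$$
This integer exists and satisfies $h(n)\ge1$, because $W$ is nonempty and some coordinate of $n$ is at least $k$. Choose a witnessing tree $t_n\in W$, and choose $f(n)\in Q$ with $t_n\Vdash S(\xi_{f(n)})$. We show that $f$ is a $1$-filling.

Suppose $\|n-n'\|\le1$ and $f(n)\not\sim f(n')$. By symmetry, assume $h(n)\ge h(n')$. Then both $v(t_n)$ and $v(t_{n'})$ are at least $n-(h(n)+1)\mathbf 1$. Let $s=\langle0,t_n,t_{n'}\rangle$ and $t=\langle0,s,s\rangle$. By (iii), $t\in W$. But
$$v(t)=\min(v(t_n),v(t_{n'}))+2\cdot\mathbf 1\ \ge\ n-(h(n)-1)\mathbf 1,$$
contradicting the minimality of $h(n)$.

Suppose $n_i=0$ and $f(n)\notin Q_i$. By (iv), $t=\langle i,t_n,t_n\rangle$ belongs to $W$. We have $v_i(t)=0\ge n_i-(h(n)-1)$, and $v_j(t)=v_j(t_n)+1$ for $j\ne i$. Again $v(t)\ge n-(h(n)-1)\mathbf 1$, a contradiction. ∎

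**Theorem 2.** Satisfiability and unification are undecidable in every union theory.

*Proof.* By Lemmas 6, 7 and 8, the computable system $\mathscr C_G$ is satisfiable iff $w=1$. ∎

**Corollary 2.** It is undecidable whether a solvable instance of tallying has a solution without recursive types. This holds already for instances that contain neither negation nor recursion and use only one of the constructors $\to$ and $\times$.

*Proof.* By Theorem 2 and Example 2, it suffices to solve every $\mathscr C_G$ with recursive types. Let $\rho_i=\mu\alpha.\,e_i\sqcup\Diamond\alpha$. The recursion passes through a constructor, as [CNXA15] requires. Put $S(\alpha_i)=\rho_i$ and $S(\xi_q)=\rho_1\sqcap\rho_2\sqcap\rho_3$. All constraints follow from $\rho_i=e_i\sqcup\Diamond\rho_i$ and monotonicity. ∎

## 6. Complexity of rank 1 unification

We return to $\mathbb T$. A *simple type* contains neither $\cap$ nor $\omega$. *Rank 1 satisfiability* is Problem 1 with every $S(\alpha)$ required to be a possibly empty intersection of simple types. We identify $S(\alpha)$ with its finite set of components.

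Simple types are paths, and by Lemma 1(3) they are comparable only if they are identical. Hence, for simple $\psi$,
$$S(\alpha)\le\psi\iff\psi\in S(\alpha),\qquad\psi\le S(\alpha)\iff S(\alpha)\subseteq\{\psi\}.$$

### 6.1 NEXPTIME upper bound

Let $C$ be the input, which we may assume to contain a constant. We may also assume that solutions use only constants of $C$, because replacing all other atoms by one such constant preserves subtyping.

First guess which variables are empty and replace them by $\omega$. Then guess which remaining variables are *singletons*. A constant $c$ counts as a singleton, with $S(c)=\{c\}$.

Let $\Theta$ consist of the subterms of $C$ and their paths. We consider the following *claims* about a simple type $\psi$:

| Claim | Meaning |
|---|---|
| $\mathsf{Up}(\sigma)$ | $S(\sigma)\le\psi$ |
| $\mathsf{Dn}(\sigma)$ | $\psi\le S(\sigma)$ |
| $\mathsf{Ext}(x;\tau_1\dots\tau_k)$ | $S(x)\le S(\tau_1)\dots S(\tau_k)\to\psi$ |

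Here $\sigma\in\Theta$, $x$ is an atom of $C$, and $\tau_1,\dots,\tau_k$ are consecutive arguments of a path in $\Theta$. For $k=0$ the last claim is identified with $\mathsf{Up}(x)$. There are polynomially many claims. A *colour* is a set of claims.

**Definition 7 (Certificate).** A *certificate* consists of a relation $R\subseteq\Theta^2$ containing the constraints of $C$, and a finite forest with one root for each constant. Nodes and edges carry colours, subject to the following conditions.

- **(F1)** For a singleton $x$, at most one node has $\mathsf{Up}(x)$. The root of a constant $c$ has $\mathsf{Up}(c)$. A node has $\mathsf{Dn}(x)$ only if $x$ is a singleton and the node has $\mathsf{Up}(x)$.
- **(F2)** If $\sigma$ is not a path, a node with $\mathsf{Up}(\sigma)$ has $\mathsf{Up}(\pi)$ for some $\pi\in P(\sigma)$, and a node with $\mathsf{Dn}(\sigma)$ has $\mathsf{Dn}(\pi)$ for all $\pi\in P(\sigma)$. For a path $\sigma\to\pi$, a node with $\mathsf{Up}(\sigma\to\pi)$ has a parent with $\mathsf{Up}(\pi)$, and the connecting edge has $\mathsf{Dn}(\sigma)$. This last requirement also holds with $\mathsf{Up}$ and $\mathsf{Dn}$ exchanged.
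- **(F3)** For $k\ge1$, a node with $\mathsf{Ext}(x;\tau_1\dots\tau_k)$ has a child with $\mathsf{Ext}(x;\tau_1\dots\tau_{k-1})$, and the connecting edge has $\mathsf{Up}(\tau_k)$.
- **(F4)** Let $(\sigma,\tau)\in R$ and $(\tau_1\dots\tau_n\to y)\in P(\tau)$. For each node with $\mathsf{Up}(y)$ there is $(\sigma_1\dots\sigma_m\to x)\in P(\sigma)$ such that $(\tau_i,\sigma_i)\in R$ for all $i\le\min(m,n)$, and the node has
$$\mathsf{Up}(\sigma_{n+1}\dots\sigma_m\to x)\ \text{ if }m\ge n,\qquad\mathsf{Ext}(x;\tau_{m+1}\dots\tau_n)\ \text{ if }m<n.$$
- **(F5)** There is a list of distinct colours $\kappa_1,\dots,\kappa_r$ containing all edge colours. Each $\kappa_i$ is the colour of a node $v_i$ whose branch from the root uses only edge colours $\kappa_j$ with $j<i$.

Intuitively, an edge leads from $\psi$ to $\varphi\to\psi$ and records only the colour of $\varphi$. Condition (F5) allows the forgotten arguments to be rebuilt without circularity.

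**Lemma 9.** If $C$ has a rank 1 solution $S$ that agrees with the guesses, then it has a certificate.

*Proof.* Let $R$ contain all pairs $(\sigma,\tau)\in\Theta^2$ with $S(\sigma)\le S(\tau)$. Colour each simple type over the constants of $C$ by its true claims. For each colour that occurs, choose a representative of least size.

The nodes are the constants, the members of all $S(\alpha)$, the representatives, and all their subterms. The parent of $\varphi\to\psi$ is $\psi$, and the connecting edge has the colour of $\varphi$.

Conditions (F1) and (F2) follow from Lemma 1 and Corollary 1. For the claims $\mathsf{Dn}$ we use that every remaining $S(\alpha)$ is nonempty, so that $S(\pi)$ has at least one path for each path $\pi\in\Theta$.

The claim $\mathsf{Ext}(x;\tau_1\dots\tau_k)$ is true of $\psi$ iff $S(x)$ contains some $\varphi_1\dots\varphi_k\to\psi$ with $S(\tau_i)\le\varphi_i$ for all $i$. The subterm $\varphi_k\to\psi$ is then the child required by (F3).

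For (F4), the inequality $S(\sigma)\le S(\tau)$ holds iff, for each $(\tau_1\dots\tau_n\to y)\in P(\tau)$ and each $\psi\in S(y)$, some $\pi\in P(\sigma)$ satisfies
$$S(\pi)\le S(\tau_1)\dots S(\tau_n)\to\psi.\tag{$\dagger$}$$
If $\pi$ has length $m$, removing $\min(m,n)$ arrows by Corollary 1(2) turns $(\dagger)$ into the requirement of (F4).

For (F5), order the colours by the sizes of their representatives. The arguments of a representative are strictly smaller than it, so their colours come earlier. ∎

**Lemma 10.** If $C$ has a certificate, then it has a rank 1 solution.

*Proof.* We assign a simple type $\psi_v$ to every node $v$. A root receives its constant. If $v$ is a child of $u$ along an edge of colour $\kappa_j$, put $\psi_v\equiv\psi_{v_j}\to\psi_u$. By (F5) this defines $\psi_{v_1},\dots,\psi_{v_r}$ in turn, and then all $\psi_v$. Let
$$S(\alpha)=\{\psi_v\mid v\text{ has }\mathsf{Up}(\alpha)\}.$$
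Different nodes may receive the same type. This is harmless, since we only need that every claim at $v$ is true of $\psi_v$.

For $\mathsf{Up}(\sigma)$ and $\mathsf{Dn}(\sigma)$, this follows by simultaneous induction on the size of $\sigma$, using (F1) for atoms and (F2) otherwise. Here a claim on an edge of colour $\kappa_j$ is also a claim at $v_j$, so the induction hypothesis applies to the argument $\psi_{v_j}$. For $\mathsf{Ext}$, it follows from (F3) and contravariance by induction on $k$.

Finally, (F4) and criterion $(\dagger)$ give $S(\sigma)\le S(\tau)$ for all $(\sigma,\tau)\in R$, by induction on the sum of the sizes of $\sigma$ and $\tau$. ∎

**Lemma 11.** Existence of a certificate is decidable in NEXPTIME.

*Proof.* In a certificate, mark the nodes $v_i$ and all nodes that have $\mathsf{Up}(x)$ for a singleton $x$. At most exponentially many nodes are marked. The *skeleton* consists of the marked nodes and their ancestors.

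Consider a segment of the skeleton in which every node is unmarked and has exactly one child in the skeleton. If two of its nodes have the same colour, replace the subtree at the ancestor by the subtree at the descendant. No marked node is lost, and branches to marked nodes only lose edges, so (F5) is preserved. Conditions (F1)–(F4) are preserved because the two colours agree and no node is duplicated.

We may therefore assume that each such segment has at most as many nodes as there are colours. The skeleton then has exponential size. Guess it, together with $R$ and the list in (F5).

Let $\mathcal F$ be the least set of colours containing every $\kappa$ such that

- $\kappa$ contains no $\mathsf{Up}(x)$ with $x$ a singleton;
- $\kappa$ satisfies those requirements of (F1), (F2) and (F4) that concern a single node;
- each requirement of $\kappa$ under (F3) can be met by a listed edge colour and a child colour in $\mathcal F$, so that (F2) holds for the child.

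The set $\mathcal F$ is computable in exponential time. By induction on height, every node outside the skeleton has its colour in $\mathcal F$. Conversely, each colour in $\mathcal F$ unfolds into a finite tree, using a separate child for each requirement.

It thus suffices to check (F1)–(F5) on the skeleton, allowing (F3) to be met also by a new child as in the last item above. ∎

### 6.2 NEXPTIME lower bound

We reduce from succinct 3-colourability, which is NEXPTIME-complete [PY86]. Its input is a Boolean circuit computing the edge relation of a graph on $\{0,1\}^n$, and the question is whether that graph is 3-colourable.

We use constants $0,1,\bullet$ and write $\alpha$ for the set $S(\alpha)$. A simple type *begins with* $w\in\{0,1\}^*$ if it has the form $w\to\psi$.

**Lemma 12.** Each of the following properties is expressible by rank 1 constraints of polynomial size, using fresh auxiliary variables.

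1. (Extension) For each $\psi\in\beta$ there is $w\in\{0,1\}^k$ with $(w\to\psi)\in\alpha$.
2. (Test) Each member of $\alpha$ begins with $k$ bits that satisfy a given circuit.
3. (Singleton) $\alpha$ has exactly one member.
4. (Lookup) For each $\psi\in\beta$, some member of $\alpha$ begins with the bits of $\psi$ at given positions $i_1,\dots,i_m$.

*Proof.* (1) Use $\alpha\mathrel{\dot\le}(0\cap1)^k\to\beta$. The only simple types above $0\cap1$ are $0$ and $1$.

(2) The constraints $(0\to\alpha_{j+1})\cap(1\to\alpha_{j+1})\mathrel{\dot\le}\alpha_j$ for $j<i$, together with $x\to\alpha_{i+1}\mathrel{\dot\le}\alpha_i$, say that all members of $\alpha_1$ begin with $i$ bits, the last of which is $x$. A clause is imposed on a set by requiring it to be contained in a union of such sets. For a circuit, prefix the values of its gates using (1), and impose on the extended set the clauses that describe an accepting evaluation.

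(3) Use the equation $\nu\doteq\alpha\to\bullet$. One direction gives $(\varphi\to\bullet)\in\nu$ with $\varphi\in\alpha$. The other then gives $\alpha\subseteq\{\varphi\}$. Conversely, the equation is solvable for every singleton $\alpha$.

(4) By Corollary 1, a simple type lies above $(\alpha\to\bullet)\to\beta$ iff it is $(\varphi\to\bullet)\to\psi$ with $\varphi\in\alpha$ and $\psi\in\beta$.

Using (2), require that the members of $\alpha_{j,x}$ have bit $x$ at position $j$, and that those of $\beta_{j,x}$ have bit $x$ at position $i_j$. Add
$$\rho\mathrel{\dot\le}\nu\to\beta,\qquad(\alpha\to\bullet)\to\beta\mathrel{\dot\le}\rho,\qquad\bigcap_{x\in\{0,1\}}\big((\alpha_{j,x}\to\bullet)\to\beta_{j,x}\big)\mathrel{\dot\le}\rho\quad(1\le j\le m).$$
For $\psi\in\beta$, the first two constraints give a member $(\varphi\to\bullet)\to\psi$ of $\rho$ with $\varphi\in\alpha$. The remaining constraints make the required bits agree.

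Conversely, given witnesses $\varphi_\psi$, take $\rho=\{(\varphi_\psi\to\bullet)\to\psi\mid\psi\in\beta\}$ and $\nu=\{\varphi_\psi\to\bullet\mid\psi\in\beta\}$. Sort the types $\varphi_\psi$ and $\psi$ into the sets $\alpha_{j,x}$ and $\beta_{j,x}$ according to their bits. ∎

**Lemma 13.** Rank 1 satisfiability is NEXPTIME-hard.

*Proof.* A *block* is a word $xc$ with a vertex $x\in\{0,1\}^n$ and $c\in\{0,1\}^2$. The three values $c\ne00$ represent the graph colours. We impose the following conditions.

- (a) The set $\theta$ is a singleton, and $\theta\cap\alpha'\mathrel{\dot\le}\alpha$. Each member of $\alpha'$ extends by one block to a member of $\alpha$.
- (b) Each member of $\alpha$ begins with two blocks $xc\,x'c'$ such that $c\ne00$, and either $c'=00$ or $x>x'$.
- (c) For all vertices $x,x'$, the set $\beta$ contains a type $cc'xx'\to\bullet$.
- (d) Each member of $\beta$ begins with a word $cc'xx'$ in which $c\ne c'$ if $x$ and $x'$ are adjacent. Moreover, $xc$ and $x'c'$ are first blocks of members of $\alpha$.

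Lemma 12 expresses (a), (b) and (d). For (c), use $\beta_0\mathrel{\dot\le}\bullet$ and $\beta_{j+1}\mathrel{\dot\le}(0\to\beta_j)\cap(1\to\beta_j)$ for $j<2n$, and extend $\beta_{2n}$ by four bits.

Suppose the conditions hold. By (a), every member of $\alpha$ is the member $t$ of $\theta$ or extends by one block within $\alpha$. As $\alpha$ is finite, repeated extension ends in $t$. So the members of $\alpha$ arise from $t$ by deleting $0,1,\dots,l$ leading blocks, for some $l$.

By (b), their leading vertices strictly decrease along this sequence. Hence their first blocks assign at most one colour to each vertex. By (c) and (d), every vertex receives a colour, and adjacent vertices receive different colours.

Conversely, given a 3-colouring, let $t$ list its blocks in decreasing order of vertices, followed by an all-zero block and $\bullet$. Let $\alpha$ consist of the suffixes of $t$ that start at one of the first $2^n$ blocks, and put $\theta=\{t\}$ and $\alpha'=\alpha\setminus\{t\}$. Let $\beta$ list all pairs of vertices with their colours. Then (a)–(d) hold. ∎

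**Theorem 3.** Rank 1 satisfiability and rank 1 unification are NEXPTIME-complete.

*Proof.* The upper bound follows from Lemmas 9, 10 and 11. The lower bound is Lemma 13. ∎

## 7. Conclusion and future work

Intersection type unification becomes undecidable with either natural join, the least upper bound or the union. For set-theoretic types, recursive solutions are thus essential to the decidability of tallying. Without joins, the rank 1 problem is NEXPTIME-complete.

Two variants lie outside these proofs. Lemma 7 uses lattice distributivity, so it does not cover non-distributive unions. Section 6 uses that distinct simple types are incomparable, and the corresponding property of paths fails from rank 2 on.

## References

- [BCD83] H. Barendregt, M. Coppo, M. Dezani-Ciancaglini. A filter lambda model and the completeness of type assignment. *J. Symbolic Logic* 48, 1983.
- [BDL95] F. Barbanera, M. Dezani-Ciancaglini, U. de'Liguoro. Intersection and union types: syntax and semantics. *Information and Computation* 119, 1995.
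- [BN01] F. Baader, P. Narendran. Unification of concept terms in description logics. *J. Symbolic Computation* 31, 2001.
- [CNXA15] G. Castagna, K. Nguyễn, Z. Xu, P. Abate. Polymorphic functions with set-theoretic types, part 2: local type inference and type reconstruction. *POPL*, 2015.
- [CP94] W. Charatonik, L. Pacholski. Set constraints with projections are in NEXPTIME. *FOCS*, 1994.
- [DMR17] A. Dudenhefner, M. Martens, J. Rehof. The algebraic intersection type unification problem. *Logical Methods in Computer Science* 13(3:9), 2017.
- [FCB08] A. Frisch, G. Castagna, V. Benzaken. Semantic subtyping: dealing set-theoretically with function, union, intersection, and negation types. *J. ACM* 55(4), 2008.
- [GK99] E. Gafni, E. Koutsoupias. Three-processor tasks are undecidable. *SIAM J. Computing* 28, 1999.
- [HR97] M. Herlihy, S. Rajsbaum. The decidability of distributed decision tasks. *STOC*, 1997.
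- [JCO25] S. Jiang, C. Cui, B. C. d. S. Oliveira. Bidirectional higher-rank polymorphism with intersection and union types. *POPL*, 2025.
- [Jer15] E. Jeřábek. Blending margins: the modal logic K has nullary unification type. *J. Logic and Computation* 25, 2015.
- [KT95] T. Kurata, M. Takahashi. Decidable properties of intersection type systems. *TLCA*, 1995.
- [Paw26] P. Pawlowski. Unification for modal logic K is undecidable. A short note. arXiv:2612.01898, 2026.
- [PY86] C. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.
- [Rot95] J. Rotman. *An Introduction to the Theory of Groups*, 4th edition. Springer, 1995.
- [SANPT02] Z. Su, A. Aiken, J. Niehren, T. Priesnitz, R. Treinen. The first-order theory of subtyping constraints. *POPL*, 2002.
- [Sca67] H. Scarf. The approximation of fixed points of a continuous mapping. *SIAM J. Applied Mathematics* 15, 1967.
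- [TS96] V. Trifonov, S. Smith. Subtyping constrained types. *SAS*, 1996.
- [WZ08] F. Wolter, M. Zakharyaschev. Undecidability of the unification and admissibility problems for modal and description logics. *ACM Trans. Computational Logic* 9, 2008.
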